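# A converse to the flat extension theorem for Chern–Simons invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap, Flood and Mettler proved that the Chern–Simons invariant of a connection on a closed 3-manifold is integral, or zero, if the connection has a flat extension satisfying a bracket condition. We weaken this condition to one scalar equation and prove the converse. The resulting equivalence holds, for a suitable ambient group, exactly when the structure group has a representation with discrete kernel. With the original bracket condition, the converse is false for every ambient group. For extensions of fixed type $(SO(n+k),SO(n))$, our converse holds for all $n$ if and only if $k\ne2,3$.

The main tool is a gauge-fixing theorem. For a semisimple group of dimension greater than three, every 3-form with the correct integral is the Chern–Simons form of a given connection in some gauge.

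## 1. Introduction

All maps and forms are smooth. A *3-manifold* is closed, connected and oriented.

### 1.1. Setting and known results

Let $G\subset\tilde G$ be Lie groups. Let $\langle\cdot,\cdot\rangle$ be an $\operatorname{Ad}$-invariant symmetric bilinear form on $\tilde{\mathfrak g}$ that is nondegenerate on $\mathfrak g$, so that $\tilde{\mathfrak g}=\mathfrak g\oplus\mathfrak g^\perp$. For a Lie algebra valued 1-form $A$, put
$$\operatorname{CS}(A)=\langle A,dA\rangle+\tfrac13\langle A,[A,A]\rangle .$$
For a Lie group $L$ with an invariant form and Maurer–Cartan form $\mu$, let $\Theta_L=\operatorname{CS}(\mu)$. This 3-form is closed. Let $\Pi(L)\subset\mathbb R$ be its group of periods on integral 3-cycles.

Let $\theta$ be a connection on a principal $G$-bundle $\pi:P\to M$. Following [CFM], a *flat extension of $\theta$ of type $(\tilde G,G)$* is a $G$-equivariant map $F:P\to\tilde G$ such that
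$$F^*\mu=\theta+\phi,\qquad \phi\in\Omega^1(P,\mathfrak g^\perp).$$
If $M$ is a 3-manifold and $\sigma$ is a section of $P$, put $c_\sigma=\int_M\sigma^*\operatorname{CS}(\theta)$. The main theorem of [CFM] is the following.

**Theorem (Čap–Flood–Mettler).** *Suppose that $\Pi(\tilde G)\subset\mathbb Z$ and that $\theta$ has a flat extension with*
$$[\phi,\phi]\in\Omega^2(P,\mathfrak g).\tag{1}$$
*Then $c_\sigma\in\mathbb Z$. If $\Pi(\tilde G)=0$, then $c_\sigma=0$.*

This recovers the obstruction of Chern and Simons [CS] to isometric immersions $M^3\to\mathbb R^4$, and gives Lorentzian and equiaffine analogues. Moroianu [Mo] extended the vanishing results for Riemannian and equiaffine hypersurfaces to stably trivial vector bundles over bases of any dimension. These results give necessary conditions for an extension or immersion to exist. I know of no converse in the literature.

### 1.2. New results

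The form $\phi$ is horizontal and equivariant, so there is a 3-form $\tau_F$ on $M$ with
$$\pi^*\tau_F=\tfrac16\langle\phi,[\phi,\phi]\rangle .$$
Call $F$ **isotropic** if $\tau_F$ vanishes identically. For closed $G$, this says that the Gauss map $M\to\tilde G/G$ annihilates the torsion 3-form of the canonical connection. Condition (1) implies isotropy. On a 3-manifold, isotropy is a single scalar equation.

Call a connected Lie subgroup $K\subset\tilde G$ *admissible* if it commutes with $G$, its Lie algebra $\mathfrak k$ is semisimple, and the form is nondegenerate on $\mathfrak k$. Call $(\tilde G,G)$ **ample** if there is an admissible $K$ such that

* $\dim K>3$, and
* every element of $\Pi(\tilde G)$ equals $\int_{S^3}g^*\Theta_K$ for some $g:S^3\to K$.

The second condition is automatic if $\Pi(\tilde G)=0$.

On subgroups of $SL(N,\mathbb R)$ we use the form $\frac1{16\pi^2}\operatorname{tr}(XY)$ unless stated otherwise. We use three facts from [CFM, Appendix A] and [Mo, Appendix A]:

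* $\Pi(SO(N))=\Pi(SL(N,\mathbb R))=\mathbb Z$ for $N\ge4$;
* some map $S^3\to SO(4)$ has period $1$;
* $\int_{SO(3)}\Theta_{SO(3)}=\pm1$.

Thus $(SO(n+k),SO(n))$ and $(SL(n+k,\mathbb R),SL(n,\mathbb R))$ are ample for $k\ge4$, with $K=SO(k)$.

**Theorem A.** *Let $\theta$ be a connection on a trivial $G$-bundle over a 3-manifold $M$, and let $\sigma$ be a section.*

1. *If $\theta$ has an isotropic flat extension of type $(\tilde G,G)$, then $c_\sigma\in\Pi(\tilde G)$.*
2. *Conversely, suppose that $(\tilde G,G)$ is ample and $c_\sigma\in\Pi(\tilde G)$. Then for every flat extension $F$ of $\theta$ there is a map $g:M\to K$ such that $F\cdot(g\circ\pi)$ is an isotropic flat extension of $\theta$.*

Part 1 contains the theorem of Čap, Flood and Mettler and is a short computation. Part 2 is the main result.

For suitable $\tilde G$ one need not assume that a flat extension exists. Call $(\tilde G,G)$ **complete** if, for all $M,\theta,\sigma$ as in Theorem A,
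$$c_\sigma\in\Pi(\tilde G)\iff\theta\text{ has an isotropic flat extension of type }(\tilde G,G).$$

**Theorem B.**

1. *For $n\ge2$, the pairs $(SL(5n,\mathbb R),SL(n,\mathbb R))$ and $(SO(5n(n-1)),SO(n))$ are complete.*
2. *Let $G$ be any Lie group with a nondegenerate invariant form. Let $\Lambda$ be $0$ or $\mathbb Z$, and assume $\Pi(G)\subset\Lambda$. There is a complete pair $(\tilde G,G)$ extending the form, with $\Pi(\tilde G)=\Lambda$, if and only if $G$ has a finite-dimensional representation with discrete kernel.*

So both conclusions of [CFM], integrality and vanishing, become equivalences. The proofs rest on the next theorem. For $g:M\to K$, write $B^g=\operatorname{Ad}_{g^{-1}}B+g^*\mu$.

**Theorem C.** *Let $K$ be a connected semisimple Lie group with a nondegenerate invariant form, and let $r$ be the rank of $\mathfrak k_{\mathbb C}$. Assume one of the following:*

* *$M$ is a 3-manifold and $\dim K>3$ (equivalently, $r\ge2$);*
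* *$M$ is a closed manifold of dimension $m\ge3$ and $r\ge m(m+1)/2$.*

*Then for every $B\in\Omega^1(M,\mathfrak k)$ and every $g_0:M\to K$,*
$$\{\operatorname{CS}(B^g): g\text{ homotopic to }g_0\}=\operatorname{CS}(B^{g_0})+d\Omega^2(M).$$

In particular, on a 3-manifold, $\int_M\operatorname{CS}(B)=0$ implies that the Chern–Simons form vanishes identically in some gauge.

Related realization theorems allow the connection to vary or use a large target. Simons and Sullivan [SS] realize odd forms by varying the connection. Tradler, Wilson and Zeinalian [TWZ] show that every exact odd form is the Chern form of a map to the stable unitary group. Gromov [Gr] and Lê [Le] induce closed forms from high-dimensional targets. In Theorem C both the connection and the group are prescribed, and for 3-manifolds the bound on the group is optimal.

**Theorem D (sharpness).**

1. *Let $\dim G>0$. On every 3-manifold there is a connection on the trivial $G$-bundle, with $\sigma^*\operatorname{CS}(\theta)\equiv0$ for some section $\sigma$, that has no flat extension satisfying (1) for any $\tilde G$.*
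2. *For $k=2$ and $k=3$ there are an integer $n$ and an $SO(n)$-connection on the trivial bundle over $S^3$, with $c_\sigma\in\mathbb Z$, that has flat extensions of type $(SO(n+k),SO(n))$ but no isotropic one.*
3. *For every connected semisimple $K$ of dimension $3$, the conclusion of Theorem C fails on some 3-manifold.*

For $k=1$ the pair is symmetric and every flat extension is isotropic. Hence $k=2,3$ are the only codimensions in which the orthogonal converse fails. Section 7 characterizes the vanishing of Moroianu's invariant for metric connections in dimensions up to seven. I do not claim that the matrix sizes in Theorem B, or the rank bound for $m>3$, are optimal.

## 2. The form $\tau_F$ and the reduction to Theorem C

We use the standard gauge transformation formula (see [Fr] or [CFM, §3]):
$$\operatorname{CS}(A^g)=\operatorname{CS}(A)+g^*\Theta+d\langle\operatorname{Ad}_{g^{-1}}A,g^*\mu\rangle .\tag{2}$$
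On 1-forms, $T(\alpha,\beta,\gamma)=\langle\alpha,[\beta,\gamma]\rangle$ is symmetric and trilinear. If $d\psi+\frac12[\psi,\psi]=0$, then $\operatorname{CS}(\psi)=-\frac16T(\psi,\psi,\psi)$.

The first lemma is the "partial blindness" computation of [CFM], with the error term retained. Lemmas 1 and 2 hold for any base and any bundle.

**Lemma 1.** *Every flat extension satisfies $\operatorname{CS}(\theta)=F^*\Theta_{\tilde G}+\pi^*\tau_F$.*

*Proof.* Put $\psi=F^*\mu=\theta+\phi$. Since $T(\theta,\theta,\phi)=0$,
$$\operatorname{CS}(\psi)=-\tfrac16T(\theta,\theta,\theta)-\tfrac12T(\theta,\phi,\phi)-\tfrac16T(\phi,\phi,\phi).$$
Since $\langle\theta,d\theta\rangle=\langle\theta,d\psi\rangle=-\frac12T(\theta,\psi,\psi)$,
$$\operatorname{CS}(\theta)=-\tfrac16T(\theta,\theta,\theta)-\tfrac12T(\theta,\phi,\phi).$$
Subtracting gives the claim. ∎

Let $K$ be admissible. Since $\mathfrak k=[\mathfrak k,\mathfrak k]$ and $[\mathfrak k,\mathfrak g]=0$, invariance of the form gives $\mathfrak k\subset\mathfrak g^\perp$. The orthogonal projection of $\phi$ to $\mathfrak k$ is horizontal and $G$-invariant. It therefore descends to a form $B\in\Omega^1(M,\mathfrak k)$. For $g:M\to K$, write $Fg=F\cdot(g\circ\pi)$.

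**Lemma 2.** *The map $Fg$ is a flat extension of $\theta$, and*
$$\tau_{Fg}=\tau_F+\operatorname{CS}(B)-\operatorname{CS}(B^g).$$

*Proof.* We omit pullbacks by $\pi$. The map $Fg$ is equivariant because $K$ commutes with $G$. The group $K$ fixes $\mathfrak g$ pointwise and so preserves $\mathfrak g^\perp$. Hence
$$(Fg)^*\mu=\psi^g=\theta+(\operatorname{Ad}_{g^{-1}}\phi+g^*\mu)$$
has $\mathfrak g$-component $\theta$.

Lemma 1 gives $\tau_{Fg}-\tau_F=\operatorname{CS}(\psi)-\operatorname{CS}(\psi^g)$. By (2), this difference depends on $\psi$ only through its pairing with $\mathfrak k$. So it equals $\operatorname{CS}(B)-\operatorname{CS}(B^g)$. ∎

**Proof of Theorem A, assuming Theorem C.** By Lemma 1,
$$c_\sigma-\int_M\tau_F=\int_M(F\circ\sigma)^*\Theta_{\tilde G}\in\Pi(\tilde G).$$
This proves part 1.

In part 2, it shows that $\int_M\tau_F\in\Pi(\tilde G)$. By ampleness, and composition with a degree one map $M\to S^3$, there is $g_0:M\to K$ with $\int_Mg_0^*\Theta_K=\int_M\tau_F$. By (2), the forms $\operatorname{CS}(B)+\tau_F$ and $\operatorname{CS}(B^{g_0})$ have the same integral, so they differ by an exact form. Theorem C provides $g$ with $\operatorname{CS}(B^g)=\operatorname{CS}(B)+\tau_F$. By Lemma 2, $\tau_{Fg}=0$. ∎

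**The orthogonal case.** A flat extension of type $(SO(n+k),SO(n))$ amounts to two pieces of data. The first is an isometric embedding of the associated vector bundle in $M\times\mathbb R^{n+k}$ that induces the connection. The second is a positive orthonormal frame of the orthogonal complement. If $\nu$ is the connection form of the complement in this frame, then
$$\tau_F=-\operatorname{CS}(\nu).\tag{3}$$
Indeed, $\phi=\nu+\beta$ with $\beta$ off-diagonal. Terms of $T$ that are odd in $\beta$ vanish, so $6\tau_F=T(\nu,\nu,\nu)+3T(\nu,\beta,\beta)$. The second computation in Lemma 1, applied to $\nu$, gives $\operatorname{CS}(\nu)=-\frac16T(\nu,\nu,\nu)-\frac12T(\nu,\beta,\beta)$.

**Corollary 3.** *Let a Riemannian 3-manifold be isometrically immersed in $\mathbb R^N$, where $N\ge7$. Its Chern–Simons invariant vanishes in $\mathbb R/\mathbb Z$ if and only if the normal bundle has an orthonormal frame whose connection form satisfies $\operatorname{CS}(\nu)\equiv0$.*

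*Proof.* The tangent bundle is trivial. The normal bundle is stably trivial of rank greater than $3$, hence trivial. So the immersion gives flat extensions of the Levi-Civita connection, and maps to $SO(N-3)$ act on them by changing the normal frame. Apply Theorem A and (3). ∎

By Nash's theorem, such an immersion always exists for some $N$.

## 3. Proof of Theorem C

The inclusion "$\subset$" follows from (2) and homotopy invariance of de Rham cohomology. For the reverse inclusion we choose a generic gauge, and then correct it by an abelian gauge transformation. The equation for the correction is linear.

### 3.1. Abelian gauge transformations

Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak k$. For $A\in\Omega^1(M,\mathfrak k)$ and $H\in\mathfrak h$, define the exact 2-form
$$\omega_H=\langle dA,H\rangle .$$
Let $u=\sum_ju_jH^j$, with $H^j\in\mathfrak h$ and $u_j\in C^\infty(M)$. The map $\exp u$ is null-homotopic. It pulls $\mu$ back to $du$ and $\Theta_K$ back to $0$, and $\operatorname{Ad}_{\exp u}$ fixes $\mathfrak h$. Hence (2) becomes
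$$\operatorname{CS}(A^{\exp u})=\operatorname{CS}(A)+\sum_jdu_j\wedge\omega_{H^j}.\tag{4}$$

Below, "generic" means belonging to a residual subset of $C^\infty(M,K)$.

**Proposition 4.** *Under either hypothesis of Theorem C, the following holds for $A=B^g$ with $g$ generic: every exact 3-form on $M$ is a finite sum $\sum_jdu_j\wedge\omega_{H^j}$.*

This implies Theorem C. Choose a generic $g$ close to $g_0$, hence homotopic to it. If $\eta\in\operatorname{CS}(B^{g_0})+d\Omega^2(M)$, then $\eta-\operatorname{CS}(B^g)$ is exact. Proposition 4 and (4) give $u$ with $\operatorname{CS}(B^{g\exp u})=\eta$.

The rest of this section proves Proposition 4. The idea of making an underdetermined linear equation solvable through a generic choice of jets is due to Gromov [Gr, §2.3.8].

### 3.2. A solvability lemma

The next proof uses the invariant distribution from Sussmann's orbit theorem [Su].

**Lemma 5.** *Let $M$ be a closed connected manifold with a volume form. Let $\mathcal X$ be a family of divergence-free vector fields without a common zero. Suppose that the Lie algebra generated by $\mathcal X$ spans $T_xM$ for all $x$ outside a countable set. Then every smooth function of mean zero is a finite sum $\sum_jX_ju_j$ with $X_j\in\mathcal X$ and $u_j\in C^\infty(M)$.*

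*Proof.* Let $I$ be the space of such sums, and let $\Gamma$ be the group generated by the flows of the fields in $\mathcal X$. If $\gamma_t$ is the flow of $X\in\mathcal X$, then for every smooth $u$,
$$u\circ\gamma_t-u=X\int_0^tu\circ\gamma_s\,ds\in I .$$
So $I$ is $\Gamma$-invariant. Consequently
$$(\gamma_*X)u=\big(X(u\circ\gamma)\big)\circ\gamma^{-1}\in I\qquad(\gamma\in\Gamma,\ X\in\mathcal X).$$

Let $D_x\subset T_xM$ be the span of all vectors $(\gamma_*X)(x)$. The space of vector fields with values in $D$ is $\Gamma$-invariant. Differentiating along the flows shows that it is stable under brackets with $\mathcal X$. It therefore contains the Lie algebra generated by $\mathcal X$.

Thus $Z=\{x:D_x\ne T_xM\}$ is countable and $\Gamma$-invariant. A nonconstant integral curve is uncountable, so each point of $Z$ is a common zero of $\mathcal X$. Hence $Z$ is empty.

By compactness, finitely many fields $Y_j$ of the form $\gamma_*X$ span every tangent space. They are divergence-free. A function $f$ of mean zero equals $\operatorname{div}Y$ for some vector field $Y$. Writing $Y=\sum h_jY_j$ with smooth $h_j$ gives $f=\sum Y_jh_j\in I$. ∎

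### 3.3. Jets of gauge transformations

Fix a chart $U\subset\mathbb R^m$ of $M$ and an integer $R\ge1$. For $g:U\to K$ and $x\in U$, write
$$g(x+y)=g(x)\exp\big(\xi(y)+O(|y|^{R+1})\big),\qquad \xi=\xi_1+\dots+\xi_R,$$
where $\xi_j$ is a $\mathfrak k$-valued homogeneous polynomial of degree $j$. Let $\mathcal P$ be the vector space of all such $\xi$. This identifies $J^R(U,K)$ with $U\times K\times\mathcal P$.

Let $b$ be the Taylor polynomial of order $R$ at $x$ of $\operatorname{Ad}_{g(x)^{-1}}B$. It lies in a finite-dimensional vector space $\mathcal B$ and depends smoothly on $(x,g(x))$. Modulo $O(|y|^R)$, the form $A=B^g$ and its curvature $\Phi=dA+\frac12[A,A]$ are
$$A=e^{-\operatorname{ad}\xi}b+\frac{1-e^{-\operatorname{ad}\xi}}{\operatorname{ad}\xi}\,d\xi,\qquad \Phi=e^{-\operatorname{ad}\xi}\big(db+\tfrac12[b,b]\big).\tag{5}$$
Since $\xi(0)=0$, the Taylor coefficients in (5) are polynomials in $(b,\xi)$. So they also make sense for complex $(b,\xi)$. For fixed $b$ and $0\le j<R$, we read off:

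**(J)** The $j$-jets of $A$ and $\Phi$ at $y=0$ depend only on $\xi_1,\dots,\xi_{j+1}$. Adding $\delta$ to $\xi_{j+1}$ adds $d\delta$ to the $j$-jet of $A$ and leaves the $j$-jet of $\Phi$ unchanged.

Say that an algebraic set $\Sigma\subset\mathcal B_{\mathbb C}\times\mathcal P_{\mathbb C}$ has *fibre codimension at least $c$* if each fibre $\Sigma_b$ has codimension at least $c$ in $\mathcal P_{\mathbb C}$.

**Lemma 6.** *Suppose that $\Sigma$ has fibre codimension at least $c$. For generic $g$, the set of $x\in U$ at which $(b,\xi)\in\Sigma$ is empty if $c>m$, and countable if $c=m$.*

*Proof.* The real points of $\Sigma$ form a real algebraic set. Its fibres have real codimension at least $c$, because the real points of a complex variety have dimension at most its complex dimension. By semialgebraic stratification [BCR], this set is a finite union of smooth submanifolds $S$ on each of which the projection to $\mathcal B$ has constant rank.

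At each point of $S$, the space $TS\cap\mathcal P$ is tangent to a fibre of this projection, so it has codimension at least $c$ in $\mathcal P$. Among local defining functions of $S$ we can therefore select $c$ whose differentials in the $\xi$-directions are independent.

Substituting $b=b(x,g(x))$ preserves this independence. So the jets in question are covered by countably many submanifolds of codimension $c$ in $U\times K\times\mathcal P$. By Thom's jet transversality theorem [GG], $j^Rg$ is transverse to all of them for generic $g$. Their preimages are then empty if $c>m$ and zero-dimensional if $c=m$. ∎

Next we express $\omega_H$ in root coordinates. By nondegeneracy, we can choose root vectors $E_\alpha\in\mathfrak k_{\mathbb C}$ with $\langle E_\alpha,E_{-\alpha}\rangle=1$. Write $A=A_{\mathfrak h}+\sum_\alpha a_\alpha E_\alpha$. Invariance gives $\langle H,[E_\alpha,E_{-\alpha}]\rangle=\alpha(H)$. Hence, for $H\in\mathfrak h_{\mathbb C}$,
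$$\omega_H=\langle\Phi,H\rangle-\sum_{\alpha>0}\alpha(H)\,a_\alpha\wedge a_{-\alpha}.$$
Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and $H_1,\dots,H_r$ the dual basis of $\mathfrak h_{\mathbb C}$. Put $p_i=a_{\alpha_i}$, $q_i=a_{-\alpha_i}$ and $\omega_i=\omega_{H_i}$. Then
$$\omega_i=\varepsilon_i-p_i\wedge q_i,\tag{6}$$
where $\varepsilon_i$ involves only $\Phi$ and the components $a_{\pm\alpha}$ for nonsimple positive roots $\alpha$.

For fixed $b$, property (J) shows that $\Phi(0)$ is fixed and that the components of $A(0)$ are affine coordinates on the space of all $\xi_1$. So the covectors $p_i(0),q_i(0)$ can be varied freely without changing any $\varepsilon_j(0)$.

### 3.4. Proof of Proposition 4 for 3-manifolds

Fix a volume form $\mathrm{vol}$, and cover $M$ by finitely many charts in which it is standard. For a 2-form $\omega$, define the vector field $\omega^\sharp$ by $\iota_{\omega^\sharp}\mathrm{vol}=\omega$. The fields $X_H=\omega_H^\sharp$ are divergence-free, and
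$$du\wedge\omega_H=(X_Hu)\,\mathrm{vol}.$$
So it suffices to verify the hypotheses of Lemma 5 for $\{X_H:H\in\mathfrak h\}$, when $g$ is generic.

Since $r\ge2$, we have two complex vector fields $X_1=\omega_1^\sharp$ and $X_2=\omega_2^\sharp$. Take $R=5$, and define two algebraic sets:

* $\Sigma_0$ is the set where $X_1(0)=X_2(0)=0$.
* $\Sigma_1$ is the set where the values at $0$ of $X_1$, $X_2$, $\operatorname{ad}_{X_1}^jX_2$ and $\operatorname{ad}_{X_2}^jX_1$, for $1\le j\le4$, fail to span $\mathbb C^3$.

We claim that their fibre codimensions are at least $4$ and $3$, respectively. The fields $X_1,X_2$ are constant complex linear combinations of the real fields $X_H$. So the claim and Lemma 6 give both hypotheses of Lemma 5.

Fix $b$ for the rest of the proof.

**The set $\Sigma_0$.** The map $\mathbb C^3\times\mathbb C^3\to\Lambda^2\mathbb C^3$, $(p,q)\mapsto p\wedge q$, has a fibre of dimension $4$ over zero and fibres of dimension $3$ elsewhere. By (6), the equation $X_i(0)=0$ therefore imposes codimension at least $2$ on $(p_i(0),q_i(0))$, once the other coordinates are fixed. The conditions for $i=1,2$ concern disjoint variables. The total codimension is at least $4$.

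**The set $\Sigma_1$.** By symmetry and the preceding estimate, it suffices to treat the part where $v=X_1(0)\ne0$. Put $p=p_2(0)$ and $q=q_2(0)$. By (6), $v$ does not depend on $(p,q)$.

First consider those $\xi_1$ for which
$$p\wedge q=0,\qquad p(v)=q(v)=0.\tag{7}$$
Here $(p,q)$ is a dependent pair in the plane annihilating $v$. Such pairs form a set of dimension $3$ in $\mathbb C^6$. So (7) defines a set of codimension at least $3$.

Now fix $\xi_1$ such that $v\ne0$ and (7) fails. Let
$$W=\{(\lambda\wedge p+\lambda'\wedge q)^\sharp:\lambda,\lambda'\in(\mathbb C^3)^*\}.$$
If $p\ne0$, the vectors $(\lambda\wedge p)^\sharp$ fill $\ker p$, and likewise for $q$. If $p\wedge q\neq0$, these two planes span $\mathbb C^3$. If $p(v)\ne0$ or $q(v)\ne0$, one of them is complementary to $v$. In all cases
$$W+\mathbb Cv=\mathbb C^3.\tag{8}$$

For $1\le j\le4$, let $Y_j\in\mathbb C^3/\mathbb Cv$ be the class of $(\operatorname{ad}_{X_1}^jX_2)(0)$. It is determined by the $j$-jets of $X_1$ and $X_2$. By (J) and (6), it depends only on $\xi_2,\dots,\xi_{j+1}$.

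Let $\ell$ be a linear function with $\ell(v)=1$. Add $t\,\ell^{j+1}E_{\alpha_2}/(j+1)$ to $\xi_{j+1}$. By (J) and (6), the $j$-jet of $X_1$ is unchanged, and the $j$-jet of $X_2$ changes by $-t\,\ell^j(d\ell\wedge q)^\sharp$. Hence $Y_j$ changes by the class of
$$-t\,j!\,(d\ell\wedge q)^\sharp .$$
Using $E_{-\alpha_2}$ instead changes $Y_j$ by the class of $t\,j!\,(d\ell\wedge p)^\sharp$. The covectors $d\ell$ with $\ell(v)=1$ span $(\mathbb C^3)^*$. By (8), the partial derivative $\partial Y_j/\partial\xi_{j+1}$ is therefore surjective everywhere.

It follows that the polynomial map
$$(\xi_2,\dots,\xi_5)\longmapsto(Y_1,\dots,Y_4)\in(\mathbb C^3/\mathbb Cv)^4$$
is a submersion, since its derivative is block triangular with surjective diagonal blocks. On $\Sigma_1$, the $2\times4$ matrix $(Y_1,\dots,Y_4)$ has rank at most one. Such matrices have codimension $3$. So for each of these $\xi_1$, the set $\Sigma_1$ has codimension at least $3$ in the remaining variables. This proves the claim. ∎

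### 3.5. Proof of Proposition 4 when $r\ge m(m+1)/2$

Take $R=1$. Let $\Sigma$ be the set where $\omega_1(0),\dots,\omega_r(0)$ fail to span $\Lambda^2(\mathbb C^m)^*$. At each point of $\Sigma$, some nonzero bivector $w$ annihilates all these forms.

Fix $b$ and $w$. The $i$-th equation $w(p_i\wedge q_i)=w(\varepsilon_i)$ is nonconstant in $(p_i(0),q_i(0))$, and these variables occur in no other equation. So the $r$ equations impose codimension at least $r$. Letting $[w]$ vary in its projective space shows that $\Sigma$ has fibre codimension at least
$$r-\binom m2+1>m .$$

By Lemma 6, for generic $g$ the forms $\omega_H$, $H\in\mathfrak h$, span $\Lambda^2T^*_xM$ at every $x$. Every 2-form can then be written as $\sum_ju_j\omega_{H^j}$, and its differential is $\sum_jdu_j\wedge\omega_{H^j}$. ∎

This completes the proofs of Theorems C and A.

## 4. Existence of flat extensions

Fix a section $\sigma$ and put $A=\sigma^*\theta$. By the rule $F(\sigma(x)a)=f(x)a$ for $a\in G$, flat extensions correspond to maps $f:M\to\tilde G$ with
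$$\langle f^*\mu,X\rangle=\langle A,X\rangle\quad\text{for all }X\in\mathfrak g.\tag{9}$$

The next two lemmas are explicit versions of the universal connection theorem of Narasimhan and Ramanan [NR]. A 3-manifold is parallelizable, so it has an immersion $x:M\to\mathbb R^4$ by Hirsch's theorem [Hi]. Every 1-form on $M$ is a combination of $dx_1,\dots,dx_4$ with smooth coefficients.

**Lemma 7.** *Let $M$ be a 3-manifold and $\mathbb F=\mathbb R$ or $\mathbb C$. Every $C\in\Omega^1(M,\mathfrak{gl}(n,\mathbb F))$ is the upper left block of $h^{-1}dh$ for some $h:M\to SL(5n,\mathbb F)$.*

*Proof.* Write $C=\sum C_j\,dx_j$. Let $Q$ be the block row $(C_1,\dots,C_4)$, and let $Y$ be the block column with entries $x_jI_n$. Put
$$h=\begin{pmatrix}I&0\\ Y&I\end{pmatrix}\begin{pmatrix}I&-Q\\0&I\end{pmatrix}.$$
The upper left block of $h^{-1}dh$ is $Q\,dY=C$. ∎

**Lemma 8.** *Let $M$ be a 3-manifold, $n\ge2$ and $N=5n(n-1)$. For every $A\in\Omega^1(M,\mathfrak{so}(n))$ there is $V:M\to\mathbb R^{N\times n}$ with $V^TV=I$ and $V^TdV=A$.*

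*Proof.* Immerse $M$ in the hyperplane $y_1+\dots+y_5=0$ of $\mathbb R^5$. Any real 1-form can then be written as $\alpha=\sum a_j\,dy_j$ with $\sum a_j=0$. For a large constant $\lambda$, define $z^\alpha:M\to\mathbb C^5$ by
$$z^\alpha_j=\Big(\frac1{5(n-1)}+\frac{a_j}\lambda\Big)^{1/2}e^{i\lambda y_j}.$$
Then $\sum|z^\alpha_j|^2=1/(n-1)$ and $\sum\bar z^\alpha_j\,dz^\alpha_j=i\alpha$.

For $s<t$, define the real linear map $\pi_{st}:\mathbb R^n\to\mathbb C$ by $\pi_{st}(v)=v_s+iv_t$. The matrices $J_{st}=\pi_{st}^T\,i\,\pi_{st}$ form a basis of $\mathfrak{so}(n)$. Write $A=\sum\alpha_{st}J_{st}$, and put
$$Vv=\big(z^{\alpha_{st}}\,\pi_{st}(v)\big)_{s<t}\in(\mathbb C^5)^{\binom n2}=\mathbb R^N .$$
Each index occurs in $n-1$ pairs, so $V^TV=I$. Also $V^TdV=\sum\alpha_{st}J_{st}=A$. ∎

## 5. Proof of Theorem B

By Theorem A, an ample pair is complete as soon as (9) is solvable for every $A$.

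**Part 1.** Both pairs are ample. For the special linear pair, Lemma 7 with $C=A$ solves (9).

For the orthogonal pair, take $V$ from Lemma 8. The orthogonal complement of its image is stably trivial of rank $N-n>3$, hence trivial. So $V$ gives the first $n$ columns of a map $f:M\to SO(N)$, and this map solves (9).

**Part 2, sufficiency.** Let $\rho$ be a real representation of $G$ with discrete kernel. After adding the character $(\det\rho)^{-1}$, we may assume that $\rho$ takes values in $SL(n,\mathbb R)$. Let $L$ be trivial if $\Lambda=0$, and let $L=SO(4)$ if $\Lambda=\mathbb Z$. Put
$$\tilde G=G\times SL(5n,\mathbb C)\times L .$$
Give it the orthogonal sum of the given form, the form $\operatorname{Im}\operatorname{tr}(XY)$, and our standard form on $L$. Embed $G$ as a closed subgroup by
$$a\mapsto(a,\ \rho(a)\oplus I_{4n},\ 1).$$
Since $\rho$ is real, the induced form on $\mathfrak g$ is the given one.

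The form $\operatorname{Im}\operatorname{tr}(XY)$ vanishes on $\mathfrak{su}(5n)$, and $SU(5n)$ is a deformation retract of $SL(5n,\mathbb C)$. So the middle factor has no nonzero periods, and $\Pi(\tilde G)=\Pi(G)+\Pi(L)=\Lambda$. The subgroup $K=SL(4n,\mathbb C)\times L$, with the first factor in the lower right block, shows that the pair is ample.

The differential $\rho_*$ is injective, and $\operatorname{Im}\operatorname{tr}(XY)$ is nondegenerate on $\mathfrak{gl}(n,\mathbb C)$. Hence there is $C\in\Omega^1(M,\mathfrak{gl}(n,\mathbb C))$ with
$$\operatorname{Im}\operatorname{tr}(C\,\rho_*X)=\langle A,X\rangle\quad\text{for all }X\in\mathfrak g.$$
With $h$ from Lemma 7, the map $f=(1,h,1)$ solves (9).

**Part 2, necessity.** Let $(\tilde G,G)$ be complete. We show that the adjoint representation of $G$ on $\tilde{\mathfrak g}$ has discrete kernel. Otherwise some nonzero $Z\in\mathfrak g$ is central in $\tilde{\mathfrak g}$. The Maurer–Cartan equation then gives $d\langle\mu,Z\rangle=0$. So $\langle A,Z\rangle$ is closed whenever (9) is solvable.

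Choose $H\in\mathfrak g$ with $\langle H,Z\rangle\ne0$, and take $A=x_1\,dx_2\,H$ on $S^3\subset\mathbb R^4$. Then $\operatorname{CS}(A)=0$, but $\langle A,Z\rangle$ is not closed. This contradicts completeness. ∎

## 6. Proof of Theorem D

### 6.1. The bracket condition has no converse

Choose $H\in\mathfrak g$ with $\langle H,H\rangle\ne0$. Embed a solid torus $\mathbb R/\mathbb Z\times D^2$ in $M$, with coordinates $(t,x,y)$. Let $\kappa$ be a cutoff function supported in its interior and equal to $1$ near the core $x=y=0$. Put
$$\beta=\kappa\,x\,(dy+y\,dt),\qquad A=\beta H .$$
Then $\beta\wedge d\beta=0$, so $\operatorname{CS}(A)\equiv0$. Near the core, the field $X=\partial_t+x\partial_x-y\partial_y$ satisfies
$$d\beta=\iota_X(dt\wedge dx\wedge dy),\qquad\beta(X)=0.$$

Suppose that there is a flat extension satisfying (1), and pull $\phi$ back by $\sigma$. The Maurer–Cartan equation for $\beta H+\phi$ splits into its $\mathfrak g$- and $\mathfrak g^\perp$-parts:
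$$d\beta\,H+\tfrac12[\phi,\phi]=0,\qquad d\phi+\beta\wedge\chi=0,\qquad\text{where }\chi=[H,\phi].\tag{10}$$
Applying $\operatorname{ad}_H$ to the second equation gives $d\chi=-\beta\wedge[H,\chi]$. Applying $d$ to the second equation then gives $d\beta\wedge\chi=0$. Near the core this means $\chi(X)=0$. Together with $\beta(X)=0$, it gives $\iota_Xd\chi=0$. Hence $\mathcal L_X\chi=0$ near the core.

The time-one flow of $X$ fixes each point of the core, and its differential there is $\operatorname{diag}(1,e,e^{-1})$. Invariance of $\chi$ forces $\chi(\partial_x)=\chi(\partial_y)=0$ on the core. Also $\chi(\partial_t)=\chi(X)=0$ there. So $\chi$ vanishes at every point of the core.

Pairing the first equation of (10) with $H$ gives, at these points,
$$\langle H,H\rangle\,d\beta=-\tfrac12\langle\chi,\phi\rangle=0 .$$
But $d\beta=dx\wedge dy$ there. This is a contradiction. ∎

### 6.2. Codimensions two and three

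Let $k\in\{2,3\}$. We construct a connection all of whose flat extensions have the same normal connection up to gauge. The argument follows the classical Allendoerfer–Chern proof of rigidity for submanifolds of type number at least three.

**Construction.** Take $\nu=\beta J\in\Omega^1(S^3,\mathfrak{so}(k))$, where $\beta$ is a contact form and $J\ne0$ is constant. Scale it so that $\int\operatorname{CS}(\nu)=\pm1$. Lemma 8 gives $V_0$ with $V_0^TV_0=I_k$ and $V_0^TdV_0=2\nu$. Let $x:S^3\to\mathbb R^4$ be the inclusion, and put
$$V=\frac1{\sqrt2}\begin{pmatrix}V_0\\ x\otimes I_k\end{pmatrix}.$$
Since $x^Tdx=0$, we have $V^TV=I_k$ and $V^TdV=\nu$.

The complement of the image of $V$ is stably trivial of rank $n=5k(k-1)+3k>3$. So we can complete $V$ to a map $f=(U,V):S^3\to SO(n+k)$. Write
$$f^{-1}df=\begin{pmatrix}A&S\\-S^T&\nu\end{pmatrix}.$$
Then $f$ is a flat extension of the $SO(n)$-connection $A$. By Lemma 1 and (3), $\int\operatorname{CS}(A)\in\mathbb Z$. The Maurer–Cartan equation gives
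$$dA+A\wedge A=S\wedge S^T,\qquad dS+A\wedge S+S\wedge\nu=0.\tag{11}$$

At a point $x$, choose a basis $e_1,e_2,e_3$ of $T_xS^3$, and put $S_i=S(e_i):\mathbb R^k\to\mathbb R^n$. The block matrix $(S_1\ S_2\ S_3)$ is injective. Indeed, since $dV=US+V\nu$, a relation $\sum S_iv_i=0$ implies $\sum dV(e_i)v_i=Vv_0$ for some $v_0$. The lower block of this equation reads $\sum e_i\otimes v_i=x\otimes v_0$, which forces all $v_i=0$. In particular, the images $W_i$ of the $S_i$ are independent subspaces of dimension $k$.

**Rigidity.** Let $F'$ be any flat extension of $A$ of the same type, with blocks $S'$ and $\nu'$. The first equation of (11) gives, for $i\ne j$,
$$S_iS_j^T-S_jS_i^T=S_i'S_j'^T-S_j'S_i'^T.\tag{12}$$
The left side has image $W_i\oplus W_j$, of dimension $2k$. The right side has image in $\operatorname{im}S_i'+\operatorname{im}S_j'$, which has dimension at most $2k$. So these two spaces agree. For $\{i,j,l\}=\{1,2,3\}$ we get
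$$\operatorname{im}S_i'\subset(W_i\oplus W_j)\cap(W_i\oplus W_l)=W_i .$$
Hence $S_i'=S_iO_i$ for some $k\times k$ matrices $O_i$.

By injectivity of $(S_i\ S_j)$, equation (12) now gives $O_iO_j^T=I$ for all $i\ne j$. So the three $O_i$ are equal and orthogonal. Thus $S'=SO$ for a map $O:S^3\to O(k)$, which is smooth because the $S_i$ are injective.

By (11), both $\nu'$ and $\nu^O$ solve the equation $dS'+A\wedge S'+S'\wedge\zeta=0$ for $\zeta$. Their difference $\delta$ therefore satisfies $S_i'\delta(e_j)=S_j'\delta(e_i)$. Since the $W_i$ are independent and the $S_i'$ are injective, $\delta=0$. So $\nu'=\nu^O$.

**Conclusion.** By (2) and (3),
$$-\int\tau_{F'}=\int\operatorname{CS}(\nu^O)=\pm1+\int O^*\Theta .$$
For $k=2$ the last integral vanishes. For $k=3$ it is even: after multiplication by a constant, $O$ maps into $SO(3)$ and lifts to the double cover, while $\int_{SO(3)}\Theta=\pm1$. So $\int\tau_{F'}$ is odd, and $F'$ is not isotropic. ∎

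### 6.3. Three-dimensional gauge groups

If $\dim K=3$, the universal cover $\hat K$ is $SU(2)$ or $\widetilde{SL}(2,\mathbb R)$. Both have a compact quotient $Y=\Gamma\backslash\hat K$ by a discrete subgroup, and $\mu$ descends to $Y$. Let $M=Y\#(S^1\times S^2)$, and let $B$ be the pullback of $\mu$ by a degree one map $M\to Y$. Then $B$ is flat and $\int_M\operatorname{CS}(B)\ne0$. Choose a nowhere vanishing 3-form $\eta$ with the same integral.

Suppose that $A=B^g$ satisfies $\operatorname{CS}(A)=\eta$. Since $A$ is flat, $\eta=-\frac16T(A,A,A)$. So $A:T_xM\to\mathfrak k$ is an isomorphism for every $x$.

The developing map of $A$, from the universal cover of $M$ to $\hat K$, is then a local isometry for the metrics defined by any inner product on $\mathfrak k$. Its source is complete, so it is a covering. This gives $\pi_2(M)=0$, which is impossible because $M$ contains a nonseparating sphere. ∎

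## 7. Bases of higher dimension

Let $E\to M$ be a stably trivial real vector bundle with connection $\nabla$. Up to a sign convention, Moroianu's invariant [Mo] is the Chern–Simons form of $\nabla\oplus d$ in a frame of $E\oplus\mathbb R^j$, taken modulo closed 3-forms with integral periods. He proves that it vanishes if $\nabla$ is induced from a trivial connection on $E\oplus L$, where $L$ is a line bundle whose induced connection is flat. For metric connections, Theorem C gives a necessary and sufficient condition.

**Theorem E.** *Let $M$ be a closed manifold of dimension $3\le m\le7$. Let $E$ be a stably trivial oriented Euclidean vector bundle of rank $n$, with a metric connection $\nabla$. Moroianu's invariant of $\nabla$ vanishes if and only if $\nabla$ has an isotropic flat extension of type $(SO(n+k),SO(n))$ for some $k$.*

*Proof.* Choose $j$ such that $E\oplus\mathbb R^j$ is trivial. Any flat extension $F$ of $\nabla$ gives a flat extension of $\nabla\oplus d$ with the same normal connection. By (3), it has the same form $\tau_F$. Pulling Lemma 1 back by a frame shows that $\tau_F$ represents Moroianu's invariant. This proves the "if" direction.

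For the converse, [NR] gives an isometric embedding of $E$ in some $M\times\mathbb R^{n+k}$ that induces $\nabla$. The complement is stably trivial. After increasing $k$, we may assume that it is trivial and that $k\ge m(m+1)$. This gives a flat extension $F$, with normal connection form $\nu$. By assumption, $\tau_F$ is closed and has integral periods.

The group $\operatorname{Spin}(k)$ is 2-connected, with $\pi_3=\mathbb Z$ and $\pi_4=\pi_5=\pi_6=0$ by Bott periodicity. By the facts recalled in §1.2, the form $\Theta$ represents a generator of its third integral cohomology. Since $m\le7$, obstruction theory shows that every class in $H^3(M,\mathbb Z)$ is a pullback of this generator. Hence there is $g_0:M\to SO(k)$ such that $g_0^*\Theta-\tau_F$ is exact.

By (2) and (3), the form $\operatorname{CS}(\nu^{g_0})$ is exact. The rank of $SO(k)$ is at least $m(m+1)/2$, so Theorem C provides $g$ with $\operatorname{CS}(\nu^g)=0$. By (3), the flat extension $Fg$ is isotropic. ∎
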